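\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Torii's theorem on the generalized Chern character]{A short proof of Torii's theorem on Milnor operations and the generalized Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E=E_{n+1}/I_n$ and let $K$ be Morava $K$--theory of height $n$. Torii proved that the generalized Chern character recovers $K^*(X)$, as a $K_*(K)$--comodule, from the $E$--cohomology of the finite spectra mapping to $X$. We give a short proof. The whole coaction is defined by one commutative square in the groupoid represented by $P(n)_*(P(n))$, and the same square shows that the Chern character preserves it.
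\end{abstract}

\maketitle

\section{Introduction}

The classical Chern character joins two adjacent chromatic heights: its source, complex $K$--theory, has height $1$, and its target, rational cohomology, has height $0$. Miller's elliptic character \cite{Miller} does the same for heights $2$ and $1$. Ando, Morava and Sadofsky \cite{AMS} found an analogue for heights $n+1$ and $n$. One reason to study such maps is the chromatic splitting conjecture, which suggests that the $K(n)$--local information about a finite spectrum can be extracted from its $K(n+1)$--local information.

Torii carried out this extraction algebraically, modulo $I_n$. Let $E=E_{n+1}/I_n$ and $K=E_n/I_n$. Following Gross \cite{Gross}, he studied in \cite{T1} the extension $L$ of $\F((u_n))$ over which the formal group laws of $E$ and $K$ become isomorphic. In \cite{T2} he constructed a generalized Chern character $\Theta$ from $E$--cohomology to $K$--cohomology with coefficients in $L_*=L[u^{\pm1}]$. He showed that for a finite spectrum $Z$ the functor
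\[ \cF(M)=H^0(S_{n+1};L_*\widehat\otimes_{E_*}M) \]
takes $E^*(Z)$ to $K^*(Z)$ with its stabilizer group action. In \cite{T3} he included the Milnor operations, and obtained the two theorems that we prove here.

\begin{theoremA}[Theorem~\ref{thm:A}]
For a profinite $E^\vee_*(E)$--precomodule $M$, the module $\cF(M)$ is naturally a profinite $K_*(K)$--comodule, and $\cF$ is a lax symmetric monoidal functor between these categories.
\end{theoremA}

The word ``lax'' is not written in \cite{T3}, but it is needed; see Remark~\ref{rem:lax}. For a spectrum $X$, let $\mathbb E^*(X)=\{E^*(Z)\}$ and $\mathbb K^*(X)=\{K^*(Z)\}$ be the cofiltered systems indexed by the maps $Z\to X$ with $Z$ finite.

\begin{theoremA}[Theorem~\ref{thm:B}]
The character $\Theta$ gives an isomorphism
\[ \cF(\mathbb E^*(X))\cong\mathbb K^*(X) \]
of cofiltered systems of $K_*(K)$--comodules, natural in the spectrum $X$. When $X$ is a space, it is an isomorphism of systems of comodule algebras.
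\end{theoremA}

The proof in \cite{T3} splits a comodule structure into a stabilizer action and an exterior coaction, and shows how to reassemble the two. It then computes $\cF$ of the exterior algebra. Finally it identifies the resulting operations with the Milnor operations, by classifying the stable derivations of $K$ and testing them on a lens space. We need none of these steps. We regard $\Theta$ as the action of an arrow in a groupoid, and define the whole coaction by conjugating with that arrow. Compatibility with $\Theta$ is then the one-line computation \eqref{eq:main2}.

No result of \cite{T1,T2,T3} is assumed. In particular we prove the two facts about $L$ that are needed, although neither is new. Proposition~\ref{prop:L} and its method go back to Gross and Torii \cite{Gross,T1}, and Proposition~\ref{prop:inv} and the equivariance \eqref{eq:main1} are results of \cite{T2}. The use of groupoids to handle comodules is due to Hopkins, Strickland and Hovey; we follow \cite{Hovey1}. Inoue \cite{Inoue} has described $K(n)_*(K(n))$, exterior part included, as a group-valued functor. The comparison of stabilizer actions was lifted to Morava $E$--theory in \cite{T4}, and the continuous stabilizer cohomology of the completion of $L$ is computed in \cite{BMR}. The contribution of this note is the construction of the coaction in Lemma~\ref{lem:square} and Proposition~\ref{prop:coaction}, and the proof that results from it.

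Section~\ref{sec:chern} describes $L$ and $\Theta$ in terms of arrows. Section~\ref{sec:milnor} specifies the arrows that act on a precomodule and constructs the basic square. Section~\ref{sec:main} defines the coaction, checks that it is Torii's, and proves the two theorems.

Throughout, $p$ is an odd prime, $n\ge1$, $q=p^n$, and $\F$ is a finite field containing $\F_{p^n}$ and $\F_{p^{n+1}}$. Graded rings are graded-commutative $\F_p$--algebras. We write $S$ for $S_{n+1}$.

\section{The generalized Chern character}\label{sec:chern}

\subsection{Points and arrows}

Put $P_*=P(n)_*=BP_*/I_n$ and $\Gamma=P(n)_*(P(n))$. We use the following standard facts \cite{Boardman,Wurgler}. The pair $(P_*,\Gamma)$ is a Hopf algebroid, with
\[ \Gamma=P_*[t_1,t_2,\dots]\otimes\Lambda(\tau_0,\dots,\tau_{n-1}),\qquad |\tau_i|=2p^i-1, \]
and $P_*[t_1,t_2,\dots]=BP_*(BP)/I_n$ is a sub-Hopf algebroid. For a finite spectrum $Z$, the module $P(n)^*(Z)$ is naturally a left $\Gamma$--comodule. For a finite complex it is a comodule algebra.

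A \emph{point} over a graded ring $R$ is a ring map $a\colon P_*\to R$. An \emph{arrow} $\gamma\colon a\to a'$ is a ring map $\Gamma\to R$ with $\gamma\circ\eta_L=a$ and $\gamma\circ\eta_R=a'$. The arrows form a groupoid. We write $\delta\gamma$ for ``$\gamma$, then $\delta$'', and reserve $\circ$ for composition of ring maps and of power series. Points and arrows keep their names when pushed forward to an $R$--algebra.

For a module $N$ put $N_a=R\otimes_aN$. A coaction $\rho$ on $N$ makes $\gamma$ act by the $R$--linear map
\[ N_a\longrightarrow N_{a'},\qquad 1\otimes y\longmapsto(\gamma\otimes1)\rho(y). \]
For any Hopf algebroid, this identifies coactions with linear actions of the arrows that are natural in $R$ and respect identities and products \cite[Theorem~A]{Hovey1}. Arrows act diagonally on tensor products.

Let $\bar\gamma$ be the arrow that agrees with $\gamma$ on $P_*[t_1,t_2,\dots]$ and kills the $\tau_i$. Since the $\tau_i$ generate the same ideal as all the elements of odd degree, $\gamma\mapsto\bar\gamma$ respects products. We call $\gamma$ \emph{even} if $\gamma=\bar\gamma$. Even arrows are the strict isomorphisms of $p$--typical formal group laws.

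The coefficient rings of $E$ and $K$ are
\[ E_*=\F[[u_n]][u^{\pm1}],\qquad K_*=\F[w^{\pm1}],\qquad |u|=|w|=-2. \]
The map $P_*\to E_*$ sends $v_n$ to $u_nu^{1-q}$ and $v_{n+1}$ to $u^{1-pq}$. The map $P_*\to K_*$ sends $v_n$ to $w^{1-q}$. The other generators go to zero. For $A=E$ or $K$, the exact functor theorem \cite{Yagita} gives
\[ A^*(Z)=A_*\otimes_{P_*}P(n)^*(Z),\qquad A_*(A)=A_*\otimes_{P_*}\Gamma\otimes_{P_*}A_*, \]
with $A_*(A)$ flat over $A_*$. The coaction on $A^*(Z)$ is induced from that on $P(n)^*(Z)$.

An \emph{$A$--point} is a ring map $A_*\to R$. We use the letter $e$ for $E$--points and $k$ for $K$--points. An arrow between two such points, of the same kind or not, consists of the two points and an arrow between their restrictions to $P_*$. Thus $A_*(A)$ represents the arrows between $A$--points, and these act on $(A_*\otimes_{P_*}N)_a=N_a$ as they do on $N$.

\subsection{Degeneration of formal groups}

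Rescaling the coordinate by $u$ and by $w$ gives $p$--typical laws of degree $0$, namely $F$ over $\F_p[u_n]$ and the Honda law $H_n$ over $\F_p$, with
\[ [p]_F(X)=u_nX^q+_FX^{pq},\qquad [p]_{H_n}(X)=X^q. \]
An even arrow $e\to k$ becomes an isomorphism $\phi\colon e_*F\to H_n$ over $R_0$ with $\phi'(0)=e(u)/k(w)$, and similarly for the other even arrows. We need three classical results; see \cite[Appendix~2]{Ravenel} and \cite{LT}.
\begin{itemize}
\item (Lazard) Laws of the same finite height over a separably closed field are isomorphic.
\item (Dieudonn\'e, Lubin) Over a field containing $\F_{p^h}$, the ring $\End(H_h)$ is free of rank $h^2$ over $\Z_p$. Its group of units, an open subset, is $S_h$.
\item (Lubin--Tate) Consider the pairs $(g,\alpha_g)$, where $g$ is an $\F$--algebra automorphism of $E_*$ and $\alpha_g\colon g\to\mathrm{id}$ is an even arrow over $E_*$. Reducing the power series of $\alpha_g$ modulo $u_n$ identifies the group of these pairs with $S$.
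\end{itemize}
We denote such a pair by $g$. At each $E$--point $e$ it gives an even arrow
\[ g_e=e\circ\alpha_g\colon\ e\circ g\longrightarrow e. \]

\begin{definition}
A \emph{frame} is an even arrow $\theta\colon e\to k$ such that $e$ and $k$ agree on $\F$.
\end{definition}

Over $Q=\F((u_n))$ the law $F$ has height $n$. Choose an isomorphism $\Phi\colon F\to H_n$ over a separable closure of $Q$, and let $L$ be the extension of $Q$ generated by its coefficients. Put $L_*=L[u^{\pm1}]$, and embed $K_*$ in $L_*$ by $w=u/\Phi'(0)$. Then $\Phi$ is a frame $\vartheta$ from the inclusion of $E_*$ to the inclusion of $K_*$.

\begin{proposition}\label{prop:L}
Every frame over $R$ is the image of $\vartheta$ under a unique ring map $L_*\to R$. The field $\F$ is algebraically closed in $L$.
\end{proposition}

\begin{proof}
Let $\theta\colon e\to k$ be a frame. Its power series is an isomorphism of $p$--typical laws, so it has the form $\phi(X)=\sum^{H_n}\phi_iX^{p^i}$ with $\phi_0$ a unit. Write $u_n$ for $e(u_n)$ and put $Y=X^q$. The identity $[p]_{H_n}\circ\phi=\phi\circ[p]_F$ reads
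\[ \sum\nolimits^{H_n}\phi_i^qY^{p^i}=\sum\nolimits^{H_n}u_n^{p^i}\phi_iY^{p^i}\ +_{H_n}\ \sum\nolimits^{H_n}\phi_iY^{p^{i+1}}. \]
The coefficients of the $Y^{p^i}$ give
\begin{equation}\label{eq:eis}
\phi_0^{q-1}=u_n,\qquad \phi_i^q-u_n^{p^i}\phi_i=\phi_{i-1}+r_i(\phi_0,\dots,\phi_{i-1})\quad(i\ge1).
\end{equation}
Here $r_i$ collects the nonlinear terms of the formal sums. It is a polynomial over $\F_p[u_n]$, independent of the frame, with no terms of degree less than $2$.

Apply this to $\Phi$. The equation for $\Phi_0$ is Eisenstein over $Q$. Suppose that $\Phi_0,\dots,\Phi_{i-1}$ have positive valuation and that $\Phi_{i-1}$ is a uniformizer of $Q(\Phi_0,\dots,\Phi_{i-1})$. Then $\Phi_{i-1}+r_i$ is also a uniformizer. So the equation for $\Phi_i$ is Eisenstein, and $\Phi_i$ is a uniformizer of the next field. By induction, $L$ is a union of totally ramified extensions of $Q$, which proves the second assertion. The induction also shows that \eqref{eq:eis} is a presentation of $L$ as a $Q$--algebra.

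For an arbitrary frame, $e(u_n)=\phi_0^{q-1}$ is a unit. Hence $e$ extends uniquely to a map $L_*\to R$ with $\Phi_i\mapsto\phi_i$. This map sends $w$ to $e(u)/\phi_0=k(w)$, so it carries $\vartheta$ to $\theta$.
\end{proof}

The group $S$ acts on frames by $\theta\mapsto\theta g_e$, and therefore on $L_*$. This action extends the action on $E_*$. It fixes $K_*$, because it does not change the target of a frame.

\begin{proposition}\label{prop:inv}
$L_*^S=K_*$.
\end{proposition}

\begin{proof}
Since $L_*=L[w^{\pm1}]$, we must show that $L^S=\F$. The minimal polynomial over $Q$ of an invariant element has invariant coefficients. By Proposition~\ref{prop:L} it is therefore enough to show that $Q^S=\F$.

Suppose that $f\in Q\setminus\F$ is invariant. After inverting $f$ or subtracting a constant, we may assume that $f\in u_n\F[[u_n]]$. The group $S$ preserves the valuation, so it fixes $\F((f))$, over which $Q$ is finite. Hence the kernel $S'$ of the action on $Q$ has finite index in $S$.

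The elements of $S'$ are reductions of automorphisms of $F$ over $\F[[u_n]]$. So $S'$ lies in the image $J$ of $\End(F)\to\End(H_{n+1})$. Conjugation by $\Phi$ embeds $\End(F)$ in $\End(H_n)$, so $J$ has rank at most $n^2$ over $\Z_p$. Thus $J$ has Haar measure zero in $\End(H_{n+1})\cong\Z_p^{(n+1)^2}$, and so does each $gJ$. But finitely many of these cover the nonempty open set $S$, a contradiction.
\end{proof}

\subsection{The generalized Chern character}

For a $\Gamma$--comodule $N$, the action of the arrow $\vartheta$ is a natural isomorphism
\begin{equation}\label{eq:Theta}
\Theta\colon L_*\otimes_{E_*}(E_*\otimes_{P_*}N)\xrightarrow{\ \cong\ }L_*\otimes_{K_*}(K_*\otimes_{P_*}N).
\end{equation}
It is a ring map if $N$ is a comodule algebra. For $N=P(n)^*(Z)$ it is, by definition, the $L_*$--linear extension of the generalized Chern character of \cite[Section~2.3]{T3}.

\section{Precomodules and Milnor operations}\label{sec:milnor}

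\subsection{Precomodules}

The element $v_n$ is invariant, and it generates the maximal graded ideal of $E_*$. The ring $E^\vee_*(E)$ is the $v_n$--adic completion of $E_*(E)$, by \cite[Proposition~7.10(e)]{HS}. For an $E_*$--module $U$, let $T(U)$ be the $v_n$--adic completion of $E_*(E)\otimes_{E_*}U$.

A \emph{profinite precomodule} is a limit $M=\varprojlim M/M_\lambda$ of finitely generated discrete $E_*$--modules, together with compatible linear maps $\rho_\lambda\colon M\to T(M/M_\lambda)$. These maps must have open kernels, and their limit must be counital and coassociative. If $M$ itself is finitely generated and discrete, we call it a \emph{finitely generated precomodule}. Its structure then amounts to compatible $E_*(E)$--coactions on the modules $M/v_n^iM$. The module $E^*(Z)$ is an example.

The first lemma is needed only for the profinite case of Theorem~A.

\begin{lemma}\label{lem:pro}
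A profinite precomodule is the limit of its finitely generated quotient precomodules.
\end{lemma}

\begin{proof}
The submodule $M'=\ker\rho_\lambda$ is open, and it lies in $M_\lambda$ by the counit axiom. It suffices to show that the coaction descends to $M/M'$.

By flatness, lifting a basis of $E_*(E)/v_n$ gives a basis of each $E_*(E)/v_n^i$ over $E_*/v_n^i$. So for complete $U$ the module $T(U)$ embeds naturally in a product of shifted copies of $U$. Hence $T$ preserves injections of complete modules, and in particular the injection $j\colon M/M'\to T(M/M_\lambda)$. By coassociativity, the composite of $M\to T(M/M')$ with $T(j)$ is $(\psi\otimes1)\circ\rho_\lambda$, where $\psi$ is the coproduct. This map kills $M'$, and therefore so does $M\to T(M/M')$.
\end{proof}

Because of the completion, we let only certain arrows act on a precomodule. Call an arrow $e\to e'$ over $R$ \emph{finite} if it is defined, along with $e$ and $e'$, over a subring $B\subset R$ that is a finitely generated $E_*$--module through each of $e$ and $e'$. For example, $g_e$ is finite, with $B=e(E_*)$.

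\begin{lemma}\label{lem:finite}
The finite arrows form a subgroupoid, which acts on every finitely generated precomodule $M$. The action is natural in $R$ and $M$, and diagonal on tensor products. If $M=E_*\otimes_{P_*}N$ for a $\Gamma$--comodule $N$, it is the restriction of the action on $N$.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be such subrings for arrows $e\to e'$ and $e'\to e''$. The subring that they generate is finite over both $B$ and $B'$, so it serves for both arrows and for their product. Identities and inverses are clear.

The modules $B\otimes_eM$ and $B\otimes_{e'}M$ are finitely generated over $E_*$, hence $v_n$--adically complete. Define the action over $B$ as the limit of the actions on the $M/v_n^iM$, and extend scalars to $R$. Independence of $B$ and the other assertions are identities over a common such subring. They hold modulo every $v_n^i$, and so they hold.
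\end{proof}

In particular, $g\in S$ acts semilinearly on $M$ by $m\mapsto\alpha_g(1\otimes m)$. This is the usual stabilizer action.

\subsection{Milnor arrows}

Write $E_*=\F\otimes_{\F_p}E'_*$, where $E'_*=\F_p[[u_n]][u^{\pm1}]$. The image of $P_*$ lies in $E'_*$.

\begin{definition}
An arrow $c\colon e\to e'$ is a \emph{Milnor arrow} if $e$ and $e'$ agree on $E'_*$, and $\bar c$ is the identity of their common restriction to $P_*$.
\end{definition}

These arrows encode the Milnor operations and the Galois action on $\F$. They form a subgroupoid. They are finite, because $c$ is defined over the subring generated over $e(E'_*)$ by $e(\F)$, $e'(\F)$ and the square-zero elements $c(\tau_i)$.

\begin{lemma}\label{lem:square}
Given an arrow $\gamma\colon k\to k'$ and a frame $\theta'\colon e'\to k'$, there is a unique commutative square
\[ \begin{CD} e @>{\theta}>> k\\ @V{c}VV @VV{\gamma}V\\ e' @>{\theta'}>> k' \end{CD} \]
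in which $\theta$ is a frame and $c$ is a Milnor arrow.
\end{lemma}

\begin{proof}
The point $e$ must equal $k$ on $\F$ and $e'$ on $E'_*$, and this defines it. Taking even parts in $\gamma\theta=\theta'c$ forces $\theta=\bar\gamma^{-1}\theta'$ as a map on $\Gamma$. Then $c=\theta'^{-1}\gamma\theta$. Conversely, these formulas give an even arrow $\theta$ and an arrow $c$ with $\bar c=1$.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{The functor $\cF$}

Let $M$ be a finitely generated precomodule. Put $W=L_*\otimes_{E_*}M$, with the diagonal action of $S$, so that $\cF(M)=W^S$. For a $K$--point $k$ over $R$ we have
\[ W_k=(R\otimes_{K_*}L_*)\otimes_{E_*}M. \]
By Proposition~\ref{prop:L}, the ring $R\otimes_{K_*}L_*$ carries the universal frame with target $k$. By Yoneda's lemma, an element $x\in W_k$ is thus the same as a natural rule that assigns a value $x(\theta)\in M_e$ to each frame $\theta\colon e\to k$ over an $R$--algebra. In these terms the diagonal action is
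\begin{equation}\label{eq:S}
(gx)(\theta)=g_e\cdot x(\theta g_e).
\end{equation}
For an arrow $\gamma\colon k\to k'$, define $\gamma x\in W_{k'}$ by
\begin{equation}\label{eq:coaction}
(\gamma x)(\theta')=c\cdot x(\theta),
\end{equation}
where $\theta$ and $c$ are given by Lemma~\ref{lem:square}.

\begin{proposition}\label{prop:coaction}
Formula \eqref{eq:coaction} makes $W$ a $K_*(K)$--comodule, and $\cF(M)$ is a subcomodule.
\end{proposition}

\begin{proof}
By uniqueness, the square of Lemma~\ref{lem:square} is natural in the ring. For the same reason, the square for an identity has $c=1$, and the square for a product is obtained by stacking two squares. So \eqref{eq:coaction} is a natural linear action of the arrows, that is, a coaction.

Since $K_*$ is a graded field, $(W^S)_k=(W_k)^S$. We must show that $\gamma$ preserves $S$--invariance. Through $k$ and $k'$, the ring $R$ is an algebra over $\F\otimes_{\F_p}\F\cong\prod_\sigma\F$, where $\sigma$ runs over $\Gal(\F/\F_p)$. Treating each factor separately, we may assume that $k=k'\circ\sigma$ on $\F$. Let $\sigma$ act on $E_*=\F\otimes E'_*$ through $\F$. Then $e=e'\circ\sigma$ in every square for $\gamma$.

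Given $g\in S$, let $h\in S$ be its Galois conjugate $(\sigma^{-1}\circ g\circ\sigma,\ \sigma^{-1}\circ\alpha_g)$. Then $e\circ h=e'\circ g\circ\sigma$, and $h_e=g_{e'}$ as maps on $\Gamma$. Hence
\[ c'=g_{e'}^{-1}\,c\,h_e\colon\ e\circ h\longrightarrow e'\circ g \]
is a Milnor arrow. As $\gamma(\theta h_e)=(\theta'g_{e'})c'$, it belongs to the square for $\gamma$ and $\theta'g_{e'}$. Therefore
\[ (g\gamma x)(\theta')=g_{e'}c'\cdot x(\theta h_e)=c\,h_e\cdot x(\theta h_e)=(\gamma hx)(\theta'). \]
So $\gamma x$ is invariant whenever $x$ is.
\end{proof}

\begin{theorem}\label{thm:A}
With this coaction, $\cF$ is a lax symmetric monoidal functor from profinite $E^\vee_*(E)$--precomodules to profinite $K_*(K)$--comodules. It takes finitely generated precomodules to finite-dimensional comodules.
\end{theorem}

\begin{proof}
Let $M$ be finitely generated. Elements of $W^S$ that are independent over $K_*$ remain independent over $L_*$, by Artin's argument. Indeed, take a shortest homogeneous relation and make one coefficient equal to $1$. Subtracting its translate by $g$ gives a shorter relation, so all its coefficients lie in $L_*^S=K_*$, a contradiction. Thus $\dim_{K_*}\cF(M)\le\dim_{L_*}W<\infty$.

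The coaction is natural in $M$. The unit $K_*\to\cF(E_*)$ and the products
\[ \cF(M)\otimes_{K_*}\cF(M')\longrightarrow\cF(M\otimes_{E_*}M') \]
are inherited from the symmetric monoidal functor $L_*\otimes_{E_*}(-)$, so they are associative, unital and symmetric. They are comodule maps because $c$ fixes $1$ and acts diagonally on tensor products.

For profinite $M$, Lemma~\ref{lem:pro} gives $\cF(M)=\varprojlim\cF(M/M')$, the limit being over the finitely generated quotient precomodules. The coactions and the products pass to this limit.
\end{proof}

\begin{remark}\label{rem:lax}
The products need not be isomorphisms. Let $M$ be $E_*$ twisted by the reduced norm $\chi\colon S\to\F_p^\times$, with the usual Galois action and trivial Milnor operations. If $\lambda\in L$ transforms by $\chi^{-1}$, then $\lambda^{p-1}\in L^S=\F$. Hence $\lambda\in\F$, and so $\lambda=0$. Thus $\cF(M)=0$, whereas $\cF(M^{\otimes(p-1)})=K_*$.
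\end{remark}

The next proposition only matches our definition with the one in \cite{T3}; the other proofs do not use it.

\begin{proposition}
The coaction on $\cF(M)$ is the one defined in \cite{T3}.
\end{proposition}

\begin{proof}
We may assume that $M$ is finitely generated. Since $\gamma=\bar\gamma(\bar\gamma^{-1}\gamma)$, a coaction is determined by the even arrows and the arrows $\gamma\colon k\to k$ with $\bar\gamma=1$. The even arrows are represented by the ring of continuous functions from $G_n=\Gal(\F/\F_p)\ltimes S_n$ to $K_*$ (see \cite{Hovey2}), so their action is determined by that of $G_n$. Torii prescribes these two actions in \cite[Sections~4.4, 5.2 and 6.1]{T3}.

First, let $h\in G_n$ have Galois part $\sigma$ and power series $t_K(h)$. He lets it act by $h\otimes\sigma$, where $h$ acts on $L_*$ by $\sigma$ on $E_*$ and by $\Phi\mapsto t_K(h)\circ\Phi$. The arrow $\gamma$ belonging to $h$ is even, with series $t_K(h)^{-1}$. In the square for $\gamma$ and $\vartheta$ we thus have $\theta=h\circ\vartheta$, and $c$ is the even Milnor arrow $e'\circ\sigma\to e'$, which acts on $M$ as $\sigma$. So \eqref{eq:coaction} gives $h\otimes\sigma$.

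Second, he obtains the exterior coaction on $\cF(M)$ from that on $M$ by the substitution $b_K(X)\equiv b_E(\Phi^{-1}(X))$ modulo $X^q$, where
\[ b_K(X)=\sum\tau_i(wX)^{p^i},\qquad b_E(X)=\sum\tau_i(uX)^{p^i}. \]
If $\gamma\colon k\to k$ has $\bar\gamma=1$, then $\theta=\theta'$ in our square, and $\gamma$ acts through $c=\theta^{-1}\gamma\theta$. Evaluate $\gamma\theta=\theta c$ on $\tau_i$, using the standard coproduct $\psi(\tau_i)=1\otimes\tau_i+\sum_{j\le i}\tau_j\otimes t_{i-j}^{p^j}$ with $t_0=1$. This gives
\[ \gamma(\tau_i)=\sum_{j\le i}c(\tau_j)\,\theta(t_{i-j})^{p^j}. \]
Since $\sum\vartheta(t_i)(wX)^{p^i}\equiv u\,\Phi^{-1}(X)$ modulo $X^q$, this is the same substitution.
\end{proof}

\subsection{Main theorem}

We apply $\cF$ to a cofiltered system term by term.

\begin{theorem}\label{thm:B}
For every spectrum $X$, the map $\Theta$ restricts to a natural isomorphism $\cF(\mathbb E^*(X))\cong\mathbb K^*(X)$ of cofiltered systems of finite-dimensional $K_*(K)$--comodules. When $X$ is a space, it is an isomorphism of systems of comodule algebras.
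\end{theorem}

\begin{proof}
Let $Z$ be finite, and put $N=P(n)^*(Z)$, $M=E^*(Z)$ and $V=K^*(Z)$. By \eqref{eq:Theta} we have an isomorphism $\Theta\colon W\to L_*\otimes_{K_*}V$. We view elements of $(L_*\otimes_{K_*}V)_k$ as natural rules on frames too, so that
\[ (\Theta x)(\theta)=\theta\cdot x(\theta). \]
By Lemma~\ref{lem:finite}, the arrows $g_e$ and $c$ act on $M$ as they do on $N$, where every arrow acts. So \eqref{eq:S} and \eqref{eq:coaction} give
\begin{align}
(\Theta gx)(\theta)&=\theta g_e\cdot x(\theta g_e)=(\Theta x)(\theta g_e),\label{eq:main1}\\
(\Theta\gamma x)(\theta')&=\theta'c\cdot x(\theta)=\gamma\theta\cdot x(\theta)=\gamma\cdot(\Theta x)(\theta).\label{eq:main2}
\end{align}

By \eqref{eq:main1}, $\Theta$ carries the action of $S$ on $W$ to its action on the factor $L_*$ alone. Proposition~\ref{prop:inv} then shows that $\Theta$ restricts to an isomorphism
\[ \cF(M)=W^S\xrightarrow{\ \cong\ }L_*^S\otimes_{K_*}V=V. \]
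For $x\in\cF(M)_k$, the rule $\Theta x\in V_k$ does not depend on the frame. Hence \eqref{eq:main2} says that $\Theta\gamma x=\gamma\,\Theta x$, and the isomorphism is one of $K_*(K)$--comodules.

It is natural in $Z$, so it gives an isomorphism of systems that is natural in $X$. If $Z$ is a finite complex, then $N$ is a comodule algebra and $\Theta$ is a ring map. The last assertion follows, since the finite subcomplexes of a CW--complex $X$ are cofinal among the finite spectra mapping to $\Sigma^\infty X_+$.
\end{proof}

\end{document}
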